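\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{qn}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Wandering domains and the dilatation of iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which upper bounds on the dilatations $K(f^n)$ prevent a polynomial type quasiregular map $f$ of the plane from having a wandering domain: they are the bounds that force $f$ to be uniformly quasiregular. In particular, wandering domains occur in every degree $d\ge2$ with $K(f^n)$ growing arbitrarily slowly, and even with $\liminf K(f^n)=1$. Our maps are analytic on their Fatou sets, and the shape of the wandering domain can be prescribed. We also obtain wandering domains with bounded orbits, again with arbitrarily slow growth of the dilatation, for maps with an essential singularity at infinity.
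\end{abstract}

\maketitle

\section{Introduction}

Quasiregular maps of the plane of polynomial type can be iterated in much the same way as polynomials, except that the dilatation $K(f^n)$ of the $n$th iterate may grow with $n$. (Terminology is collected in Section~\ref{sec:def}.) When it remains bounded, $f$ is called \emph{uniformly quasiregular}. Such a map is quasiconformally conjugate to a polynomial \cite{Hinkkanen}. By Sullivan's theorem \cite{Sullivan} it therefore has no \emph{wandering domain}, that is, no component $U$ of the Fatou set for which the images $f^n(U)$ all lie in different components.

In answer to a question of Rempe, Nicks \cite{Nicks} constructed a polynomial type map with $\deg f>K(f)$ that does have wandering domains. His map has large degree, and its wandering domains converge to a saddle-like fixed point, which forces $K(f^n)\ge4^n$. Their boundaries are not contained in the Julia set. The gap between bounded and exponentially growing dilatation suggests the following problem.

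\begin{qn}
Which bounds $K(f^n)\le a_n$ rule out wandering domains?
\end{qn}

We give a complete answer. Let us call $\ell:\Z\to[0,\infty)$ a \emph{length function} if $\ell(0)=0$, $\ell(-n)=\ell(n)$ and $\ell(m+n)\le\ell(m)+\ell(n)$ for all $m,n\in\Z$.

\begin{thm}\label{thm:iff}
Let $d\ge2$ be an integer and let $(a_n)_{n\ge1}$ be any sequence in $[1,\infty]$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some quasiregular map $f:\C\to\C$ of polynomial type and degree $d$, with $K(f^n)\le a_n$ for all $n$, has a wandering domain.
\item[(b)] Some non-constant quasiregular map $g:\C\to\C$, with $K(g^n)\le a_n$ for all $n$, is not uniformly quasiregular.
\item[(c)] Some unbounded length function satisfies $\ell(n)\le\log a_n$ for all $n\ge1$.
\end{enumerate}
\end{thm}

The substance of this is that (c) implies (a), and we prove a more precise statement. We write $F(f)$, $J(f)$ and $I(f)$ for the Fatou, Julia and escaping sets.

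\begin{thm}\label{thm:main}
Let $d\ge2$, let $\ell$ be an unbounded length function, and let $E\subset\C$ be a compact set with non-empty interior and connected complement. Then there is a quasiregular map $f:\C\to\C$ of polynomial type and degree $d$ such that
\begin{enumerate}
\item[(i)] $K(f^n)\le e^{\ell(n)}$ for all $n\ge1$;
\item[(ii)] the sets $f^n(E)$, $n\ge0$, are pairwise disjoint, $\partial E\subset J(f)$, and every component of $\inter E$ is a wandering domain of $f$;
\item[(iii)] $J(f)=\partial I(f)=\C\setminus F(f)$, and $f$ is analytic on $F(f)$.
\end{enumerate}
\end{thm}

Since $\ell$ may be replaced by a small multiple of itself, $K(f)$ can be as close to $1$ as we please; in particular the condition $\deg f>K(f)$ can be met. By (iii), the wandering domains are components of $\C\setminus J(f)$ as well as of $F(f)$ and $\C\setminus\overline{I(f)}$. An unbounded length function need not tend to infinity, and this has the following consequence.

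\begin{cor}
Let $a_n>1$ and $a_n\to\infty$. Then conclusion \textup{(i)} of Theorem~\ref{thm:main} can be replaced by
\[ K(f^n)\le a_n \ \text{ for all } n\ge1, \qquad \liminf_{n\to\infty}K(f^n)=1. \]
\end{cor}

Our maps are limits of quasiconformal conjugates of polynomials with a parabolic fixed point. Parabolic implosion lets the Julia set enter the parabolic basin. We protect $E$ from it by a change of conformal structure which is very large, but which varies so slowly along orbits that it hardly affects (i).

Several ingredients have precedents. Limits of conjugates by increasingly distorted maps go back to Anosov and Katok \cite{AK}. Implosion was used to create wandering domains in $\C^2$ in \cite{ABDPR}, and repeated perturbation of the rotation number is the basis of Buff and Ch\'eritat's Julia sets of positive area \cite{BC}. Comerford \cite{Com1,Com2} found wandering domains and invariant line fields for non-autonomous sequences of polynomials. For entire functions, wandering domains of prescribed shape were constructed in \cite{BT,MRW}. In higher dimensions, see \cite{BFN} for wandering domains of transcendental type maps, and \cite{FM} for their absence for expanding uniformly quasiregular maps.

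Nicks \cite{Nicks} also gave a quasiregular map with an essential singularity at infinity and a wandering domain whose orbit is bounded. Building on an argument of Ye \cite{Ye}, Prochorov, Rempe and Waterman \cite{PRW} have recently shown that no entire function has such a domain; see also Drach, Pardo-Sim\'on and U\v{c}akar \cite{DPU}. By \cite{Hinkkanen}, the same is true of uniformly quasiregular maps of the plane. The last section shows that here too, arbitrarily slow growth of the dilatation changes the answer.

\begin{thm}\label{thm:trans}
Let $a_n>1$ and $a_n\to\infty$. There is a quasiregular map $\tilde f:\C\to\C$, with an essential singularity at infinity and with $K(\tilde f^n)\le a_n$ for all $n$, which has a wandering domain $U$ such that $\bigcup_n\tilde f^n(U)$ is bounded.
\end{thm}

\section{Definitions}\label{sec:def}

A continuous map $f\in W^{1,2}_{\rm loc}$ on a plane domain is \emph{quasiregular} if $|Df|^2\le KJ_f$ almost everywhere for some $K\ge1$, and the smallest such $K$ is its \emph{dilatation} $K(f)$. A quasiregular map $f:\C\to\C$ has \emph{polynomial type} if it extends continuously to the sphere $\widehat\C$ with $f(\infty)=\infty$. Its \emph{degree} is then the topological degree of this extension.

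The \emph{escaping set} $I(f)$ consists of the points whose orbits tend to $\infty$, and the \emph{Fatou set} $F(f)$ of those near which the iterates form a normal family. Following Sun and Yang \cite{SY}, we say that $z$ belongs to the \emph{Julia set} $J(f)$ if $\bigcup_nf^n(V)$ omits at most one point of $\C$ for each neighbourhood $V$ of $z$. We write $D(z,r)$ for an open disc, $\D=D(0,1)$ and $\C^*=\C\setminus\{0\}$. Distances between self-maps of $\widehat\C$ are measured uniformly in the spherical metric.

A \emph{Beltrami coefficient} is a measurable function $\mu$ with $\|\mu\|_\infty<1$. Let $\dist(\mu,\nu)$ be the essential supremum of the hyperbolic distance in $\D$ (with curvature $-1$) between $\mu(z)$ and $\nu(z)$. The pull-back $\mu\mapsto f^*\mu$ under a non-constant quasiregular map acts by a hyperbolic isometry at almost every point, and $\log K(f)=\dist(f^*0,0)$. Coefficients that are defined only on a subset are extended by zero.

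Each Beltrami coefficient $\mu$ on $\C$ equals $h^*0$ for a unique quasiconformal map $h:\C\to\C$ fixing two given points. We shall often use the following continuity property: if $\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to\mu$ almost everywhere, or locally in measure, then the corresponding maps and their inverses converge uniformly on $\widehat\C$. For these facts and the usual compactness theorems see \cite{AIM}. For basic complex dynamics see \cite{Milnor}.

\section{The main construction}

Throughout this section $d$, $\ell$ and $E$ are as in Theorem~\ref{thm:main}.

\subsection{Parabolic polynomials and their deformations}

We begin with a version of Fatou's classical argument about critical values in parabolic basins. Put $\Sigma=\C\setminus(-\infty,-1]$.

\begin{lem}\label{lem:slit}
Let $W\subset Y\subsetneq\C$ be open, let $v\in Y$, and let $g:W\to Y$ be analytic and a covering over $Y\setminus\{v\}$. Let $\eta$ be a univalent map from a right half-plane into $W$ with $g(\eta(\zeta))=\eta(\zeta+1)$. Let $\cA$ be the set of points whose orbits enter the image of $\eta$, and define $\alpha:\cA\to\C$ by $\alpha\circ\eta={\rm id}$ and $\alpha\circ g=\alpha+1$.

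Then $v\in\cA$. If the variable $\zeta$ is translated so that $\alpha(v)=0$, then $\eta$ continues to a univalent map $\Sigma\to\cA$ with $\eta(0)=v$, and $\alpha$ maps each component of $\alpha^{-1}(\Sigma)$ conformally onto $\Sigma$.
\end{lem}

\begin{proof}
If $v\in\cA$, make the stated translation. In any case, an analytic right inverse of $\alpha$ can take the value $v$ only at $0$. So if $\eta$ is defined on $\Sigma\cap\{\Real\zeta>s\}$, then we can lift $\zeta\mapsto\eta(\zeta+1)$ through $g$ to continue $\eta$ to the simply connected domain $\Sigma\cap\{\Real\zeta>s-1\}$. In this way $\eta$ continues to $\Sigma$, still with $\alpha\circ\eta={\rm id}$. If $\eta(0)\ne v$, the same procedure works with whole half-planes and gives a univalent map $\C\to Y$, which is impossible. Hence $v=\eta(0)\in\cA$.

Suppose that $\alpha(z)=\zeta_0\in\Sigma$, and take $k$ with $g^k(z)=\eta(\zeta_0+k)$. Since $\zeta+j\neq0$ for $\zeta\in\Sigma$ and $j\ge1$, the map $\zeta\mapsto\eta(\zeta+k)$ on $\Sigma$ can be lifted $k$ times along the orbit of $z$. The result is a right inverse of $\alpha$ on $\Sigma$ that takes $\zeta_0$ to $z$. Its image is open and closed in $\alpha^{-1}(\Sigma)$, and so is a component.
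\end{proof}

For a rational number $\theta=p/q$ in lowest terms, let
\[ P(z)=P_\theta(z)=e^{2\pi i\theta}\left((1+z/d)^d-1\right). \]
This polynomial has a parabolic fixed point at $0$, one critical point $-d$, and critical value $v=-e^{2\pi i\theta}$. Consequently there are exactly $q$ attracting petals at $0$, and the parabolic basin $\cB$ is the interior of $\C\setminus I(P)$. Since the critical point lies in $\cB$, the set $J(P)$ has zero area \cite{DH,Lyubich}.

Let $X$ be the quotient of $\Z\times\C$ by the identifications $(k+q,w)\sim(k,w+1)$. It is a disjoint union of $q$ planes, and we write its points as $[k,w]$. Define
\[ T[k,w]=[k+1,w], \qquad \Exp[k,w]=e^{2\pi iw}. \]
The powers of $T$ act freely, and their orbits are the fibres of the covering $\Exp:X\to\C^*$. We also write $T$ for the shift $(k,w)\mapsto(k+1,w)$ of $\Z\times\C$.

Apply Lemma~\ref{lem:slit} to $P^q$ on the component $\cB_0$ of $\cB$ that contains $v$. With the resulting function $\alpha$, set $\Phi(z)=[-k,\alpha(P^k(z))]$ whenever $P^k(z)\in\cB_0$. This defines an analytic surjection $\Phi:\cB\to X$ with $\Phi\circ P=T\circ\Phi$, and $\Phi(z)=\Phi(z')$ if and only if $P^m(z)=P^m(z')$ for some $m$. Thus the fibres of
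\[ \Pi=\Exp\circ\,\Phi:\cB\to\C^* \]
are the grand orbits of $P$ in $\cB$. The lemma also gives a univalent map $\chi_\theta:\Sigma\to\cB$ with
\begin{equation}\label{eq:chi}
\chi_\theta(0)=v,\qquad \chi_\theta(\zeta+1)=P^q(\chi_\theta(\zeta)),\qquad \Phi(\chi_\theta(\zeta))=[0,\zeta].
\end{equation}
In particular, $\Pi(v)=1$ and $\Pi$ is injective near $v$.

Given a Beltrami coefficient $\tau$ on $X$, let $h_\tau$ be the quasiconformal map of $\C$ that has coefficient $\Phi^*\tau$ and fixes $0$ and $-d$. Put
\[ f_\tau=h_\tau\circ P\circ h_\tau^{-1}. \]
Then
\begin{equation}\label{eq:K}
\log K(f_\tau^n)=\dist\left((P^n)^*\Phi^*\tau,\Phi^*\tau\right)=\dist\left((T^n)^*\tau,\tau\right).
\end{equation}
For a coefficient $\tau$ on $X$ or on $\Z\times\C$, let $\tau_k(w)$ denote its value at $[k,w]$ or $(k,w)$. We call $\tau$ \emph{$c$-slow} if
\[ \dist(\tau_k,\tau_l)\le c\,\ell(k-l)\quad\text{for all }k,l\in\Z. \]
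Equivalently, $\dist((T^n)^*\tau,\tau)\le c\,\ell(n)$ for all $n$. The next lemma allows us to make large changes to $\tau$ without changing $f_\tau$.

\begin{lem}\label{lem:rigid}
Let $g$ be a quasiconformal homeomorphism of $X$ that commutes with $T$ and fixes $[0,0]$. Then there is a quasiconformal map $G$ of $\C$ that commutes with $P$, fixes $v$ and satisfies $\Phi\circ G=g\circ\Phi$, such that for every $\tau$,
\[ h_{g^*\tau}=h_\tau\circ G \quad\text{and}\quad f_{g^*\tau}=f_\tau. \]
\end{lem}

\begin{proof}
Let $\mu=g^*0$ and $G=h_\mu$. Since $\mu$ is $T$-invariant, $f_\mu$ is a polynomial of degree $d$ whose only critical point is $-d$. It has a parabolic fixed point at $0$ and permutes the petals as $P$ does, so the multiplier is $e^{2\pi i\theta}$. Hence $f_\mu=P$. It follows that $G$ fixes $v$ and permutes the fibres of $\Phi$. So $G$ induces a quasiconformal homeomorphism $g_1$ of $X$, with coefficient $\mu$, that commutes with $T$ and fixes $[0,0]$. On the plane containing $[0,0]$, the conformal map $g_1\circ g^{-1}$ fixes the origin and commutes with the translation $T^q$, so it is the identity there. As it commutes with $T$, it is the identity on $X$. Finally, $h_\tau\circ G$ has coefficient $\Phi^*g^*\tau$ and fixes $0$ and $-d$.
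\end{proof}

\subsection{The horn map}\label{sec:horn}

Keep $\theta=p/q$ fixed. Choose $0\le q'<q$ with $pq'\equiv-1\pmod q$, and let
\[ q_n=qn+q',\qquad \theta_n=\frac pq+\frac1{qq_n}. \]
Then $\theta_n$ has denominator $q_n$ in lowest terms. We write $P_n$, $\cB_n$, $X_n$, $\Phi_n$, $\Pi_n$ and $\chi_n$ for the objects associated with $\theta_n$.

We need the following facts from the theory of parabolic implosion, due to Douady, Lavaurs and Shishikura \cite{DH,Lavaurs,Shishikura}. For (a) and (b) with general $q$ we follow Kapiamba \cite[\S\S1--2]{Kapiamba}, who corrects the phase in \cite[\S7]{Shishikura}. In his notation $\theta_n=\mu^+_{p/q}(1/n)$, $\Lambda[k,w]=P^{k+q'}(\chi_+(w))$ for $k\ge0$, and $H=\mathcal R_0^+P$. For (c) see \cite{BE}.

\begin{thm}\label{thm:implosion}
There is an analytic map $\Lambda:X\to\C$, non-constant on each plane and satisfying $\Lambda\circ T=P\circ\Lambda$, with the following properties.
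\begin{enumerate}
\item[(a)] $P_n^{q_n}\to L:=\Lambda\circ\Phi$ locally uniformly on $\cB$.
\item[(b)] Let $W=\Exp(\Lambda^{-1}(\cB))$, and define the \emph{horn map} $H:W\to\C^*$ by $H\circ\Exp=\Pi\circ\Lambda$. Then $W$ contains punctured neighbourhoods of $0$ and $\infty$, and $H(z)/z$ tends to $1$ as $z\to0$ and to a limit in $\C^*$ as $z\to\infty$.
\item[(c)] $H$ is a covering over $\C^*\setminus\{1\}$.
\end{enumerate}
\end{thm}

Note that $L(z)\in\cB$ if and only if $\Pi(z)\in W$, and then $\Pi(L(z))=H(\Pi(z))$. The set
\[ W_\infty=\Exp\left(\Lambda^{-1}(I(P))\right) \]
is open, non-empty and disjoint from $W$. The remainder $\Exp(\Lambda^{-1}(J(P)))$ of $\C^*$ has zero area and lies in $\overline{W_\infty}$. If $H$ were the identity near $0$, then (c) would make $W$ dense in $\C^*$. So $0$ is a parabolic fixed point of $H$.

By Lemma~\ref{lem:slit}, the basin of each attracting direction of $H$ at $0$ contains the point $1$. Hence there is only one direction, and $H(z)=z+az^2+\cdots$ with $a\ne0$. From now on, $\cA$, $\alpha$ and $\eta$ denote the objects that Lemma~\ref{lem:slit} associates with $H$. Thus $\cA$ is the set of points of $W$ whose orbits tend to $0$, and $\eta(0)=1$. Define the univalent map $u:\Sigma\to\C$ by $e^{2\pi iu}=\eta$ and $u(0)=0$. Let $\Sigma'$ be the domain
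\[ \Sigma'=\Sigma\setminus\bigcup_{j\in\Z\setminus\{0\}}\overline{D(j,\tfrac14)}. \]

We claim that there is $x_0\in\mathbb R$ such that, for every compact set $C\subset\{w:0<|\Real w-x_0|<\frac12\}$,
\begin{equation}\label{eq:fat}
C+it\subset u(\Sigma')\quad\text{for all large }t>0.
\end{equation}
Indeed, given $\varepsilon>0$, the sector $\{0<|z|<r,\ |\arg(-az)|<\pi-\varepsilon\}$ lies in $\cA$ for small $r$, and $\alpha(z)\sim-1/(az)$ as $z\to0$ in it. For small $r$ the sector is therefore a connected subset of $\alpha^{-1}(\Sigma)$. It contains $\eta(j)$ for large $j$, and so it lies in the component $\eta(\Sigma)$. Moreover, $|\Imag\alpha(z)|\to\infty$ as $z\to0$ in the part of the sector where $|\arg(-az)|>\varepsilon$. Since $u\circ\alpha$ is a branch of $(\log z)/2\pi i$ on $\eta(\Sigma)$, this gives \eqref{eq:fat}.

The next two lemmas describe the limit of the maps $\Phi_n$.

\begin{lem}\label{lem:beta}
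The maps $\chi_n$ converge locally uniformly to a univalent map $\chi_\infty:\Sigma\to\cB$ with $\chi_\infty(0)=v$ and $\Phi(\chi_\infty(\zeta))=[0,u(\zeta)]$. Furthermore, there is an analytic map $\beta:\Exp^{-1}(\cA)\to\Z\times\C$ such that
\begin{enumerate}
\item[(a)] $\beta\circ T=T\circ\beta$, and $\beta[k,u(\zeta)]=(k,\zeta)$ for $\zeta\in\Sigma$;
\item[(b)] $\beta$ maps each component of $\beta^{-1}(\Z\times\Sigma)$ conformally onto some $\{k\}\times\Sigma$;
\item[(c)] each point of $\Pi^{-1}(\cA)$ has a neighbourhood, contained in $\cB_n$ for large $n$, on which $\beta(\Phi(z))=(k,\zeta(z))$ and $\Phi_n(z)=[k,\zeta_n(z)]$, where $k$ is constant and the analytic functions $\zeta_n$ tend uniformly to $\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\chi_n$ are uniformly bounded. Let $\chi_\infty$ be the limit of a subsequence. By \eqref{eq:chi} we have $\chi_\infty(0)=v$ and $\chi_\infty(1)=L(v)$. These points differ, because $\Pi$ maps them to $\eta(0)$ and $\eta(1)$. So $\chi_\infty$ is univalent. Compact subsets of $I(P)$ lie in $I(P_n)$ for large $n$, so the open set $\chi_\infty(\Sigma)$ misses $I(P)$ and lies in $\cB$. It follows that
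\begin{equation}\label{eq:chiL}
\chi_\infty(\zeta+1)=L(\chi_\infty(\zeta)),\qquad\zeta\in\Sigma.
\end{equation}

Since $\Phi_n(P_n^k(\chi_n(\zeta)))=[k,\zeta]$, the map $(k,\zeta)\mapsto P_n^k(\chi_n(\zeta))$ is injective for $0\le k<q_n$ and $\zeta\in\Sigma$. By Hurwitz's theorem, $(k,\zeta)\mapsto P^k(\chi_\infty(\zeta))$ is injective for $k\ge0$ and $\zeta\in\Sigma$. Hence $\Pi\circ\chi_\infty$ is univalent on $\Sigma$. By \eqref{eq:chiL} it agrees with $\eta$ at every positive integer. On the half-plane $\Real\zeta>0$ each of these two functions omits an open set, so their difference is a quotient of bounded analytic functions. The positive integers do not satisfy the Blaschke condition for this half-plane. Therefore $\Pi\circ\chi_\infty=\eta$, and so $\Phi\circ\chi_\infty=[0,u]$. As $\Phi$ is injective near $v$, this determines $\chi_\infty$, and the whole sequence converges.

The map $\widetilde H=\Phi\circ\Lambda$ is a lift of $H$ that commutes with $T$, and $\widetilde H[0,u(\zeta)]=[0,u(\zeta+1)]$ by \eqref{eq:chiL}. Let $x\in\Exp^{-1}(\cA)$ and $\zeta=\alpha(\Exp x)$. For large $m$ we have $H^m(\Exp x)=\eta(\zeta+m)$, and so
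\[ \widetilde H^m(x)=[k,u(\zeta+m)] \]
for a unique $k\in\Z$. This integer is independent of $m$ and locally constant in $x$. Put $\beta(x)=(k,\zeta)$. Then (a) is clear. Part (b) follows from Lemma~\ref{lem:slit}, since the components of $\alpha^{-1}(\Sigma)$ are simply connected and $\Exp$ is a covering.

For (c), let $\beta(\Phi(z))=(k,\zeta(z))$ near $z_0$. For large $m$ we have $\Phi(L^m(z))=T^k\Phi(\chi_\infty(\zeta(z)+m))$ near $z_0$. Hence, for some $l\ge|k|$,
\[ P^l(L^m(z))=P^{l+k}(\chi_\infty(\zeta(z)+m)) \]
near $z_0$. Now $P_n^{l+mq_n}\to P^l\circ L^m$ near $z_0$, and $P_n^{l+k}\circ\chi_n$ tends to the univalent map $P^{l+k}\circ\chi_\infty$. So on a smaller neighbourhood there are analytic functions $\zeta_n\to\zeta$ with
\[ P_n^{l+mq_n}(z)=P_n^{l+k}(\chi_n(\zeta_n(z)+m)). \]
Applying $\Phi_n$ gives $T^{l+mq_n}\Phi_n(z)=[l+k,\zeta_n(z)+m]=T^{l+mq_n}[k,\zeta_n(z)]$, as required.
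\end{proof}

\begin{lem}\label{lem:area}
Almost every point of $\C\setminus\Pi^{-1}(\cA)$ belongs to $I(P_n)$ for all large $n$.
\end{lem}

\begin{proof}
The conclusion holds on $I(P)$, and $J(P)$ is a null set. If $z\in\cB$ and $H^m(\Pi(z))\in W_\infty$ for some $m\ge0$, then $P_n^{(m+1)q_n}(z)\to L^{m+1}(z)\in I(P)$, so the conclusion holds at $z$. Pre-images of null sets under $\Pi$ and $H$ are null. It therefore remains to show that
\[ Z=\{w\in W: H^m(w)\in W\text{ for all }m\}\setminus\cA \]
has zero area. We use the standard expansion argument.

Let $Y=\C^*\setminus\{\eta(j):j=0,1,\ldots\}$ and $Y'=H^{-1}(Y)\subset Y$. Then $Y$ is a hyperbolic domain, $H:Y'\to Y$ is a covering, and $Y'$ omits $W_\infty\subset Y$. So $H$ expands the hyperbolic metric of $Y$, by a factor that is bounded away from $1$ on the intersection of $Y'$ with any compact subset of $Y$.

Next, the fixed point of $H$ at $\infty$ is repelling. To see this, let $\varphi:\D\setminus\{0\}\to Y$ be the covering associated with a small loop around $\infty$; it has a simple pole at $0$. As $H$ is injective near $\infty$, we can lift $\varphi$ through $H$ and then through $\varphi$. This gives $\varphi=H\circ\varphi\circ\kappa$, where $\kappa:\D\to\D$ is analytic and $\kappa(0)=0$. Since $\varphi\circ\kappa$ omits $W_\infty$, the map $\kappa$ is not onto. Thus the multiplier $1/\kappa'(0)$ has modulus greater than $1$.

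Let $w\in Z$. Its orbit converges to neither of the fixed points $0$ and $\infty$, so some subsequence $H^{m_j}(w)$ tends to a point $y\in\C^*$. As $\cA$ is open, $y\notin\cA$, and so $y\in Y$. The expansion now gives $|(H^{m_j})'(w)|\to\infty$.

This implies that $Z$ is nowhere dense. For if $Z$ were dense in an open set $V$, then $V$ would miss $\overline{W_\infty}$ and so lie in $W$, and $Z$ would be dense in the open set $H(V)$. By induction, all iterates of $H$ would be defined on $V$ and omit $W_\infty$. They would form a normal family, contrary to the growth of the derivatives.

With $w$ and $y$ as above, choose $r$ with $D(y,2r)\subset Y$, and a disc $D'\subset D(y,r)\setminus Z$. For large $j$, the branch of $H^{-m_j}$ that takes $H^{m_j}(w)$ to $w$ is univalent on $D(y,2r)$, and it maps $D'$ into the complement of $Z$. By Koebe's distortion theorem, $Z$ omits a fixed proportion of arbitrarily small discs about $w$. So no point of $Z$ is a density point of $Z$.
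\end{proof}

\subsection{Bringing the Julia set into the basin}

We call $f_\tau$ \emph{admissible} if $\tau$ is $c$-slow for some $c\in(0,1)$ and there is a simply connected domain $\Delta\subset\cB$ such that
\begin{equation}\label{eq:adm}
h_\tau^{-1}(E)\cup\{v\}\subset\Delta,\qquad \Pi|_\Delta\text{ is injective},\qquad \tau=0\text{ on }\Exp^{-1}(\Pi(\Delta)).
\end{equation}
Here $\theta$ may be any rational number. The following lemma is the central step, and it is the only place where we use the unboundedness of $\ell$.

\begin{lem}\label{lem:key}
Let $f_\tau$ be admissible. Let $V$ be an open set containing a point $h_\tau(y)$, where $y\in\cB$ and $\Pi(y)\notin\Pi(h_\tau^{-1}(E))$. Then there are admissible maps arbitrarily close to $f_\tau$ whose Julia sets meet $V$.
\end{lem}

\begin{proof}
We first approximate $f_\tau$ by a map of the form $f_{\beta^*\sigma}$, where $\sigma$ is a coefficient on $\Z\times\C$. We then cut $\sigma$ off and transfer it to $X_n$.

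\emph{Step 1: making $\Delta$ small.} After moving $y$ slightly, we have $\Phi(y)=[k_0,w_0]$, where $s=\Real w_0$ lies in $(0,1)\setminus\{\frac12\}$. Let
\[ S=\{w:0<|\Real w-s+\tfrac12|<\tfrac12\}, \]
and choose $\delta>0$ with $\overline{D(0,\delta)}\subset S$. We show that we may assume that
\begin{equation}\label{eq:small}
\Phi(\Delta)=[0,\Delta_0],\quad\text{where } \Delta_0\subset D(0,\delta).
\end{equation}

The compact set $E_1=\Pi(h_\tau^{-1}(E))\cup\{1\}$ does not separate the simply connected domain $\Pi(\Delta)$, and does not contain $\Pi(y)$. By removing, if necessary, an arc from $\Pi(y)$ to the boundary, we obtain a simply connected domain $\Delta_1$ with $E_1\subset\Delta_1\subset\Pi(\Delta)\setminus\{\Pi(y)\}$. Let $\varphi:\D\to\Delta_1$ be conformal with $\varphi(0)=1$, and take $r<1$ with $E_1\subset\varphi(D(0,r))$. For small $\varepsilon>0$, let $\kappa$ be a radial diffeomorphism of $\D$ that is the identity near $\partial\D$ and equals $rz/\varepsilon$ for $|z|\le\varepsilon$.

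Transfer $\varphi\circ\kappa\circ\varphi^{-1}$ to each component of $\Exp^{-1}(\Delta_1)$ and extend it by the identity. This gives a map $g$ as in Lemma~\ref{lem:rigid}, and hence a map $G$. Replace $\tau$, $y$ and $\Delta$ by
\[ g^*\tau,\qquad G^{-1}(y)\qquad\text{and}\qquad G^{-1}\big(\Delta\cap\Pi^{-1}(\varphi(D(0,r)))\big). \]
This does not change $f_\tau$, $h_\tau(y)$, $\Phi(y)$ or $c$, and it preserves \eqref{eq:adm}. Now $\Pi(\Delta)=\varphi(D(0,\varepsilon))$, so \eqref{eq:small} holds if $\varepsilon$ is small.

Let $\gamma\subset\cB$ be a closed disc centred at $y$ with $h_\tau(\gamma)\subset V$. As $w_0$ lies on the boundaries of both $S$ and $S+1$, there are $y_-,y_+\in\gamma$ and $w_-,w_+\in S$ with
\[ \Phi(y_-)=[k_0,w_-],\qquad \Phi(y_+)=[k_0+q,w_+]. \]

\emph{Step 2: moving $\tau$ into the basin of the horn map.} For $t>0$ let $b=x_0+\frac12-s+it$, and let $\Theta$ be the translation $[k,w]\mapsto[k,w+b]$ of $X$. By \eqref{eq:fat}, for large $t$ there are compact sets $S_t\subset S$, containing $\overline{D(0,\delta)}$ and $w_\pm$, such that $S_t+b\subset u(\Sigma')$ and each compact subset of $S$ lies in $S_t$ once $t$ is large enough. Define $\rho$ on $\Z\times\C$ by
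\[ \rho_k=(u-b)^*\tau_k\ \text{ on }u^{-1}(S_t+b),\qquad \rho_k=0\ \text{ elsewhere}. \]
Then $\rho$ is $c$-slow and $\|\rho\|_\infty\le\|\tau\|_\infty$. By Lemma~\ref{lem:beta}(a), the coefficient $\tau'=\Theta^*\beta^*\rho$ agrees with $\tau$ on $[k,S_t]$ for every $k\in\Z$. The sets $[k,S]$ cover almost all of $X$, so $\tau'\to\tau$ almost everywhere as $t\to\infty$. Fix $t$ so large that $f_{\tau'}$ is as close to $f_\tau$ as we wish, and
\[ h_{\tau'}^{-1}(E)\subset\Delta,\qquad h_{\tau'}(\gamma)\subset V. \]

\emph{Step 3: absorbing the translation.} Two orientation-preserving smooth embeddings of a closed disc in the domain $\Sigma'$ differ by a compactly supported diffeomorphism \cite[Chapter~8]{Hirsch}. So there is a diffeomorphism $\psi$ of $\C$, equal to the identity outside a compact subset of $\Sigma'$, with
\[ \psi(\zeta)=u^{-1}(b+4\delta\zeta)\quad\text{for }|\zeta|\le\tfrac14. \]
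Using Lemma~\ref{lem:beta}(b), transfer $\psi$ to each component of $\beta^{-1}(\Z\times\Sigma)$, and extend by the identity. We obtain a bijection $\Psi$ of $X$ that commutes with $T$ and satisfies $\beta\circ\Psi=({\rm id}\times\psi)\circ\beta$. It is the pointwise limit of the $K(\psi)$-quasiconformal maps obtained by using only finitely many components. Hence $\Psi$ is quasiconformal, and its coefficient vanishes almost everywhere outside $\beta^{-1}(\Z\times\Sigma)$.

Now let $g=\Theta^{-1}\circ\Psi$, and define $\sigma$ on $\Z\times\C$ by $\sigma_k=\psi^*\rho_k$. Then
\begin{equation}\label{eq:g}
g^*\tau'=\Psi^*\beta^*\rho=\beta^*\sigma,\qquad g[0,u(\zeta)]=[0,4\delta\zeta]\ \text{ for }|\zeta|\le\tfrac14.
\end{equation}
In particular, Lemma~\ref{lem:rigid} applies to this $g$ and provides a new map $G$, with $f_{\beta^*\sigma}=f_{\tau'}$ and $h_{\beta^*\sigma}=h_{\tau'}\circ G$.

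The coefficient $\sigma$ is $c$-slow, however large $K(\psi)$ may be, because the same map $\psi$ is used for every $k$. All the $\sigma_k$ vanish outside a single compact set $C\subset\Sigma'$. By \eqref{eq:adm} and \eqref{eq:small} they also vanish on $\Delta_*=\Delta_0/(4\delta)\subset D(0,\frac14)$. The definition of $\Sigma'$ then shows that
\begin{equation}\label{eq:vanish}
\sigma_k=0\quad\text{on }\Delta_*+\Z,\text{ for all }k.
\end{equation}

By \eqref{eq:g}, the map $G\circ\chi_\infty$ is analytic on $\Delta_*$, takes $0$ to $v$, and satisfies $\Phi(G(\chi_\infty(\zeta)))=[0,4\delta\zeta]$. It therefore equals $(\Phi|_\Delta)^{-1}[0,4\delta\zeta]$ near $0$, and hence throughout $\Delta_*$. Thus $G^{-1}(\Delta)=\chi_\infty(\Delta_*)$. With $\gamma'=G^{-1}(\gamma)$, we conclude that $h=h_{\beta^*\sigma}$ satisfies
\begin{equation}\label{eq:open}
h^{-1}(E)\subset\chi_\infty(\Delta_*),\qquad h(\gamma')\subset V.
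\end{equation}
Also, $\Psi$ preserves each set $[k,u(\Sigma)]$. So at the two points $G^{-1}(y_\pm)$ of $\gamma'$, the first coordinate of $\beta\circ\Phi$ takes the values $k_0$ and $k_0+q$.

\emph{Step 4: cutting off.} For $z\in\D$ and $0\le r\le1$, let $r\star z$ be the point on the segment $[0,z]$ whose hyperbolic distance from $0$ is $r$ times that of $z$. By convexity of the hyperbolic distance, $z\mapsto r\star z$ does not increase distances. Let $M=\dist(\sigma,0)$, and for $A>0$ put
\[ \sigma^A_k=r_k\star\sigma_k,\qquad r_k=\max\{0,1-\ell(k)/A\}. \]
Since $|r_k-r_l|\le\ell(k-l)/A$, the coefficient $\sigma^A$ is $c'$-slow with $c'=c+M/A$. Moreover $\sigma^A\to\sigma$ pointwise as $A\to\infty$. Fix $A$ so large that $c'<1$, that $f_{\beta^*\sigma^A}$ is as close to $f_\tau$ as we wish, and that \eqref{eq:open} holds for $h=h_{\beta^*\sigma^A}$. We now rename $\sigma^A$ as $\sigma$. It still satisfies \eqref{eq:vanish}, and it vanishes outside
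\[ \Gamma=\{k\in\Z:\ell(k)\le A\}\times C. \]

\emph{Step 5: perturbing the polynomial.} For each $R$, the set $\{k:\ell(k)\le R\}$ has density zero. Indeed, as $\ell$ is unbounded there are integers $m_i$ with $\ell(m_{i+1})>\ell(m_i)+2R$, and the translates of the set by the $m_i$ are pairwise disjoint. For fixed $j\ne0$ the numbers $jq_n$ form an arithmetic progression, so $\{n:\ell(jq_n)\le R\}$ also has density zero. We may therefore restrict $n$ to a sequence along which
\begin{equation}\label{eq:far}
\ell(jq_n)\to\infty\quad\text{for every }j\ne0.
\end{equation}

If $(k,\zeta)$ and $(k+jq_n,\zeta-j)$ both lie in $\Gamma$, then $|j|\le\diam C$ and $\ell(jq_n)\le2A$. So for large $n$ the projection $\Z\times\C\to X_n$ is injective on $\Gamma$. Let $\tau^{(n)}$ be the coefficient on $X_n$ that is given by $\sigma$ on the image of $\Gamma$ and is zero elsewhere.

We check that $\tau^{(n)}$ is $c'$-slow for large $n$, by comparing its values at $[k,\zeta]$ and $[l,\zeta]$. Both are zero unless one of these points is in the image of $\Gamma$. By symmetry, and after a change of representatives that preserves $k-l$, we may assume that $(k,\zeta)\in\Gamma$. If $\tau^{(n)}[l,\zeta]=\sigma_l(\zeta)$, then the required inequality is inherited from $\sigma$. Otherwise $(l+jq_n,\zeta-j)\in\Gamma$ for some $j$ with $0<|j|\le\diam C$, and then
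\[ c'\ell(k-l)\ge c'(\ell(jq_n)-2A)\ge2M \]
for large $n$. The two values are at distance at most $2M$, so the inequality holds in this case too.

By \eqref{eq:far}, if $k$ is fixed and $\zeta$ ranges over a bounded set, then $\tau^{(n)}[k,\zeta]=\sigma_k(\zeta)$ for large $n$. On a neighbourhood as in Lemma~\ref{lem:beta}(c), we thus have $\Phi_n^*\tau^{(n)}=\zeta_n^*\sigma_k$. This tends to $\zeta^*\sigma_k$ locally in measure, as one sees by working away from the critical points of $\zeta$ and approximating $\sigma_k$ in $L^1$ by continuous functions. By Lemma~\ref{lem:area}, $\Phi_n^*\tau^{(n)}\to0$ almost everywhere outside $\Pi^{-1}(\cA)$. Hence $\Phi_n^*\tau^{(n)}\to\Phi^*\beta^*\sigma$ locally in measure on $\C$. As $P_n\to P$, we obtain
\[ h_{\tau^{(n)}}\to h_{\beta^*\sigma}\qquad\text{and}\qquad f_{\tau^{(n)}}\to f_{\beta^*\sigma}. \]

For large $n$, the domain $\chi_n(\Delta_*)$ shows that $f_{\tau^{(n)}}$ is admissible. It contains the critical value $\chi_n(0)$. It contains $h_{\tau^{(n)}}^{-1}(E)$, by \eqref{eq:open} and the convergence $\chi_n\to\chi_\infty$. The map $\Pi_n$ is injective on it by \eqref{eq:chi}, and $\tau^{(n)}$ vanishes on $\bigcup_k[k,\Delta_*]$ by \eqref{eq:vanish}.

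Finally, when $q_n>q$ the indices $k_0$ and $k_0+q$ label different planes of $X_n$. By Lemma~\ref{lem:beta}(c), for large $n$ the points $G^{-1}(y_\pm)$ lie in different components of $\cB_n$. So the connected set $\gamma'$ meets $J(P_n)$. Since $h_{\tau^{(n)}}(\gamma')\subset V$ for large $n$, the Julia set of $f_{\tau^{(n)}}$ meets $V$.
\end{proof}

\subsection{A polynomial type map with wandering domains}

We now prove Theorem~\ref{thm:main} by a category argument. For a map $f$, let
\[ \cO(f)=\bigcup_{m,n\ge0}f^{-m}(f^n(\inter E)). \]
Suppose that $f=f_\tau$ is admissible. Then (i) holds by \eqref{eq:K}. The sets $f^n(E)$ are pairwise disjoint, because $\Pi$ is injective on $\Delta$ and $T$ acts freely. Also $f$ is analytic on $I(f)\cup\cO(f)$, because $h_\tau$ is conformal on the completely invariant open set $I(P)\cup\Pi^{-1}(\Pi(\Delta))$.

The theorem is invariant under affine conjugation. We may therefore assume that $E$ lies in so small a disc about the critical value of $P_\theta$, with $\theta=0$, that this polynomial is admissible with $\tau=0$. Choose $R$ and $R'$ such that it satisfies
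\[ |f(z)|>2R\ \text{ for }|z|\ge R,\qquad |f(z)|<R'\ \text{ for }|z|\le R. \]
These are open conditions on a continuous map $f:\widehat\C\to\widehat\C$. Let $\cG$ be the set of admissible maps that satisfy them. Its closure $\overline\cG$ is a non-empty complete metric space.

Each $f\in\cG$ is conjugate to a polynomial, so the forward invariant domain $\{|z|>R\}$ lies in $I(f)$. There $f$ is analytic and non-zero, with a pole of order $d$ at $\infty$. The maximum principle gives
\[ 2R|z/R|^d\le|f(z)|\le R'|z/R|^d\quad\text{for }|z|\ge R. \]
This passes to limits. Hence every $f\in\overline\cG$ is a quasiregular map of polynomial type and degree $d$ that satisfies (i), and $I(f)=\bigcup_nf^{-n}(\{|z|>R\})$. The orbit of $E$ stays in $\overline{D(0,R)}$.

Non-constant quasiregular maps are open and discrete, with positive local degree. So if $f\in\overline\cG$, $V$ is open and $f^n(V)$ contains a given compact set, then so does $g^n(V)$ for all $g\in\overline\cG$ near $f$. It follows that each compact subset of $I(f)\cup\cO(f)$ lies in $I(g)\cup\cO(g)$ for all $g$ near $f$. Taking $g\in\cG$, we see that every $f\in\overline\cG$ is analytic on $I(f)\cup\cO(f)$. By Montel's theorem, this set is contained in $F(f)$.

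Let $V$ be an open disc with rational centre and radius, let $V'$ be the concentric closed disc of half the radius, and let $N\in\mathbb N$. The set
\[ \cU(V,N)=\{f\in\overline\cG: f^n(V)\supset\overline{D(0,N)}\text{ for some }n\} \]
is open. It contains every $f\in\cG$ whose Julia set meets $V$, since no $P_\theta$ has a finite exceptional point. We claim that each of the following open subsets of $\overline\cG$ is dense:
\begin{enumerate}
\item $\{f:f^m(E)\cap f^n(E)=\emptyset\}$, for $m\ne n$;
\item $\cU(V,N)$, when $V$ meets $\partial E$;
\item $\cU(V,N)\cup\{f:V'\subset I(f)\cup\cO(f)\}$, for any $V$.
\end{enumerate}
The first contains $\cG$. For the others, let $f=f_\tau\in\cG$. If $V$ meets $\partial E$, then it contains a point of $h_\tau(\Delta)\setminus E$. Lemma~\ref{lem:key} applies, and shows that $f$ is in the closure of $\cU(V,N)$. For (3), there is nothing to prove if $V$ meets $J(f)$ or lies in $I(f)$, or if Lemma~\ref{lem:key} applies. In the remaining case $V\subset h_\tau(\cB)$, and the open set $\Pi(h_\tau^{-1}(V))$ lies in $\Pi(h_\tau^{-1}(E))$. It then lies in the interior $\Pi(h_\tau^{-1}(\inter E))$ of that set, which means that $V\subset\cO(f)$. This proves the claim.

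By Baire's theorem, some $f\in\overline\cG$ belongs to all these sets. From (2) we have $\partial E\subset J(f)$, and from (3) every point outside $I(f)\cup\cO(f)$ is in $J(f)$. Each neighbourhood of a point of $J(f)$ contains both escaping and non-escaping points. A point of $\partial I(f)$ has a bounded orbit, so the iterates are not equicontinuous there. Altogether,
\[ \C\setminus(I(f)\cup\cO(f))\subset J(f)\subset\partial I(f)\subset\C\setminus F(f)\subset\C\setminus(I(f)\cup\cO(f)), \]
which proves (iii). A component $U$ of $\inter E$ lies in $F(f)$ and has its boundary in $J(f)$, so it is a component of $F(f)$. As $f$ is proper and open, and $F(f)$ is completely invariant, each $f^n(U)$ is also a component. These components are distinct by (1). This proves (ii) and completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
As noted in the introduction, a map as in (a) is not uniformly quasiregular, so (a) implies (b). Given $g$ as in (b), let $\ell(n)=\log K(g^{|n|})$. The iterates of $g$ omit at most one point, so
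\[ \ell(m-n)=\dist\left((g^m)^*0,(g^n)^*0\right)\quad\text{for all }m,n\ge0. \]
The triangle inequality shows that $\ell$ is a length function, which gives (c). By Theorem~\ref{thm:main}, (c) implies (a).
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\|x\|$ be the distance from $x$ to $\Z$. Choose even integers $N_j>0$, $j\ge1$, such that $N_{j+1}$ is a multiple of $4^jN_j$ and $\|n/N_j\|\le2^{-j}\log a_n$ for all $n\ge1$. This is possible because, for each $j$, the right-hand side is positive and exceeds $\frac12$ for all but finitely many $n$. Then
\[ \ell(n)=\sum_{j\ge1}\|n/N_j\| \]
is a length function with $\ell(n)\le\log a_n$, and $\ell(N_j)=\sum_{i>j}N_j/N_i\to0$. If $n=(N_1+\dots+N_r)/2$, then $\|n/N_j\|\ge\frac13$ for each $j\le r$. So $\ell$ is unbounded, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
The map in Theorem~\ref{thm:main} is analytic outside the nowhere dense compact set $J(f)$. This set must have positive area, since otherwise $f$ would be a polynomial.
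\end{rem}

\section{Bounded wandering with an essential singularity}

We prove Theorem~\ref{thm:trans} by joining one of our maps to an infinite product of the kind used by Baker \cite{Baker}, across an annulus that no orbit visits twice.

Replacing $a_n$ by $\inf_{m\ge n}a_m$, we may assume that $(a_n)$ is non-decreasing. Let $f$ be given by the Corollary, with $d=2$ and with $E$ a closed disc. It is analytic near $\infty$, so after a linear conjugation $f(z)=z^2+O(z)$ there. For a large number $r_0$, define
\[ m_n(r)=r^2\prod_{k=1}^n\frac r{r_k},\qquad r_{n+1}=m_n(r_n),\qquad Q(z)=z^2\prod_{k=1}^\infty\left(1-\frac z{r_k}\right). \]
Then $r_1=r_0^2$, $r_{n+1}\ge r_n^2$ and $m_n(r_{n+1})=r_{n+2}$. On the annulus $A_n=\{4r_n\le|z|\le r_{n+1}/4\}$ we have
\[ \frac{|Q(z)|}{m_n(|z|)}=\prod_{1\le k\le n}\left|1-\frac{r_k}z\right|\prod_{k>n}\left|1-\frac z{r_k}\right|\in[\tfrac12,2], \]
provided that $r_0$ is large. Since $16r_{n+1}\le m_n(|z|)\le r_{n+2}/16$ on $A_n$, it follows that $Q(A_n)\subset A_{n+1}$.

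Fix a smooth function $\phi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,4]$ and $1$ on $[8,\infty)$, and put
\[ \tilde f(z)=f(z)+\phi(|z|/r_0)\,(Q(z)-f(z)). \]
Consider the annulus $A'=\{4r_0\le|z|\le8r_0\}$ as $r_0\to\infty$. On it, both $f$ and $Q$ equal $z^2+O(r_0)$ and have derivative $2z+O(1)$. Hence
\[ \tilde f=z^2+O(r_0),\qquad \partial\tilde f=2z+O(1),\qquad\bar\partial\tilde f=O(1)\quad\text{on }A'. \]
We fix $r_0$ so large that the dilatation of $\tilde f$ on $A'$ is at most $a_1$, that $\tilde f(A')\subset A_1$, and that $|f(z)|\ge2|z|$ for $|z|\ge r_0$. Then $\tilde f$ is quasiregular, has an essential singularity at infinity, and agrees with $f$ on the invariant set $\C\setminus I(f)$.

The map $\tilde f$ is analytic outside $J(f)\cup A'$. An orbit that meets $J(f)$ stays there and follows $f$ from then on. An orbit that meets $A'$ goes on through $A_1,A_2,\ldots$, so it meets $A'$ only once and never meets $J(f)$. Therefore
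\[ K(\tilde f^n)\le\max\{a_1,K(f),\ldots,K(f^n)\}\le a_n. \]

Every neighbourhood of a point of $J(f)$ contains a point $z$ with $|f^m(z)|=4r_0$ for some $m$. The earlier points of this orbit have smaller modulus, so $\tilde f^m(z)=f^m(z)\in A'$ and $z\in I(\tilde f)$. Points of $J(f)$ have bounded orbits under $\tilde f$, and so $J(f)\cap F(\tilde f)=\emptyset$. Thus, with $U=\inter E$, the domains $\tilde f^n(U)=f^n(U)$ are distinct components of $F(\tilde f)$. They all lie in $D(0,r_0)$, and Theorem~\ref{thm:trans} is proved.

\begin{rem}
This argument needs $a_n\to\infty$. We do not know whether Theorem~\ref{thm:trans} holds for every sequence that satisfies condition (c) of Theorem~\ref{thm:iff}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

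\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{ABDPR} M. Astorg, X. Buff, R. Dujardin, H. Peters and J. Raissy, \emph{A two-dimensional polynomial mapping with a wandering Fatou component}, Ann. of Math. \textbf{184} (2016), 263--313.

\bibitem{Baker} I. N. Baker, \emph{An entire function which has wandering domains}, J. Austral. Math. Soc. Ser. A \textbf{22} (1976), 173--176.

\bibitem{BT} L. Boc Thaler, \emph{On the geometry of simply connected wandering domains}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1663--1673.

\bibitem{BC} X. Buff and A. Ch\'eritat, \emph{Quadratic Julia sets with positive area}, Ann. of Math. \textbf{176} (2012), 673--746.

\bibitem{BE} X. Buff and A. L. Epstein, \emph{A parabolic Pommerenke--Levin--Yoccoz inequality}, Fund. Math. \textbf{172} (2002), 249--289.

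\bibitem{BFN} J. Burkart, A. N. Fletcher and D. A. Nicks, \emph{Interpolating quasiregular power mappings}, arXiv:2411.10190.

\bibitem{Com1} M. Comerford, \emph{Conjugacy and counterexample in random iteration}, Pacific J. Math. \textbf{211} (2003), 69--80.

\bibitem{Com2} M. Comerford, \emph{Non-autonomous Julia sets with invariant sequences of measurable line fields}, arXiv:1105.3225.

\bibitem{DH} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes I, II}, Publ. Math. Orsay, 1984--85.

\bibitem{DPU} K. Drach, L. Pardo-Sim\'on and B. U\v{c}akar, \emph{Bounded-orbit wandering domains do not exist}, arXiv:2609.30103.

\bibitem{FM} A. N. Fletcher and G. J. Martin, \emph{Cantor's onion: a uniformly quasiregular map whose Julia set is a Cantor set of spheres}, arXiv:2611.08773.

\bibitem{Hinkkanen} A. Hinkkanen, \emph{Uniformly quasiregular semigroups in two dimensions}, Ann. Acad. Sci. Fenn. Math. \textbf{21} (1996), 205--222.

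\bibitem{Hirsch} M. W. Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem{Kapiamba} A. Kapiamba, \emph{Non-degenerate near-parabolic renormalization}, arXiv:2210.06647.

\bibitem{Lavaurs} P. Lavaurs, \emph{Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques paraboliques}, Th\`ese, Universit\'e Paris-Sud, 1989.

\bibitem{Lyubich} M. Yu. Lyubich, \emph{On typical behavior of the trajectories of a rational mapping of the sphere}, Soviet Math. Dokl. \textbf{27} (1983), 22--25.

\bibitem{MRW} D. Mart\'i-Pete, L. Rempe and J. Waterman, \emph{Eremenko's conjecture, wandering lakes of Wada, and maverick points}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem{Milnor} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Nicks} D. A. Nicks, \emph{Wandering domains in quasiregular dynamics}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1385--1392.

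\bibitem{PRW} N. Prochorov, L. Rempe and J. Waterman, \emph{Absence of bounded-orbit wandering domains}, arXiv:2609.28279.

\bibitem{Shishikura} M. Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. \textbf{147} (1998), 225--267.

\bibitem{Sullivan} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia problem on wandering domains}, Ann. of Math. \textbf{122} (1985), 401--418.

\bibitem{SY} D. Sun and L. Yang, \emph{Iteration of quasi-rational mapping}, Progr. Natur. Sci. \textbf{11} (2001), 16--25.

\bibitem{Ye} Z. Ye, \emph{Hyperbolic area of Fatou components and new proofs of no-wandering-domain theorems}, arXiv:2609.23834.

\end{thebibliography}

\end{document}
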